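\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{{\bf X}}
\newcommand{\W}{{\bf W}}
\newcommand{\A}{{\bf A}}
\newcommand{\G}{{\bf G}}
\newcommand{\RR}{{\bf R}}
\newcommand{\x}{{\bf x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CondW}{{\bf (W)}}
\newcommand{\CondM}{{\bf (M)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

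\begin{document}

\title[Sharp local semicircle law]{Sharp local semicircle law and the fourth moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(\X\) be an \(n\times n\) Hermitian matrix with independent centred entries of unit variance, and let \(B_n\) be the largest of the truncated moments \(\E\min(|X_{jk}|^4,n|X_{jk}|^2)\). We prove that the \(L^p\) distance between the Stieltjes transform of the empirical spectral distribution (ESD) of \(n^{-1/2}\X\) and that of the semicircle law is at most \(C(nv)^{-1}p/\log(1+p/B_n)\). This holds for all \(p\ge1\) and all \(z=u+iv\) with \(v>0\), and \(C\) is an absolute constant. The dependence on \(p\) and \(B_n\) is optimal. For real i.i.d.\ entries, a finite fourth moment is necessary and sufficient for the rate \((nv)^{-1}\). As an application we show, in the real case, that the Kolmogorov distance to the semicircle law is \(O(B_n/n)\) for the expected ESD, and \(O((B_n+\log n)/n)\) with high probability for the ESD itself.
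\end{abstract}

\maketitle

\section{Introduction and main result}

Local laws describe the spectrum of a large random matrix on intervals that shrink with the dimension. They are the starting point of the proofs of universality, and they give rates of convergence and rigidity estimates. In this paper we study how the accuracy of the local semicircle law depends on the tails of the matrix entries.

Let \(\X=[X_{jk}]_{j,k=1}^n\) be a Hermitian matrix whose upper triangular entries are independent, with mean zero and unit variance. Their laws may depend on \(n\). Let \(\lambda_1\le\dots\le\lambda_n\) be the eigenvalues of \(\W:=n^{-1/2}\X\), and let \(\mu_n:=n^{-1}\sum_j\delta_{\lambda_j}\) be the empirical spectral distribution (ESD). Wigner's theorem compares \(\mu_n\) with the measure \(\mu_{sc}\) of density \((2\pi)^{-1}\sqrt{(4-\lambda^2)_+}\). On an interval of length \(v\) around \(u\), the comparison is expressed through the Stieltjes transforms at \(z=u+iv\):
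\[
m_n(z):=\int\frac{\mu_n(d\lambda)}{\lambda-z},\qquad m_{sc}(z):=\int\frac{\mu_{sc}(d\lambda)}{\lambda-z},\qquad \Lambda_n(z):=m_n(z)-m_{sc}(z).
\]

For entries with light tails, L.~Erd\H os, B.~Schlein, H.-T.~Yau and J.~Yin~\cite{ESY,EYY} established the \emph{local semicircle law}: with high probability \(|\Lambda_n(z)|\) is at most \((nv)^{-1}\), up to logarithmic corrections. C.~Cacciapuoti, A.~Maltsev and B.~Schlein~\cite{CMS} removed these corrections for moments of fixed order and sub-Gaussian entries. Assuming \(4+\delta\) moments, F.~G\"otze, A.~Naumov, A.~Tikhomirov and D.~Timushev~\cite{GNTT} proved that
\begin{equation}\label{old}
\E|\Lambda_n(z)|^p\le\Big(\frac{Cp}{nv}\Big)^p
\end{equation}
for \(p\le A_1\log n\), \(A_0n^{-1}\log n\le v\le V\) and \(|u|\le2+v\). With \(2+\delta\) moments, A.~Aggarwal~\cite{Agg} obtained a local law in the bulk with an error of order \((nv)^{-1/2}+n^{-c}\), up to logarithms.

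The work closest to ours is that of G\"otze, Naumov and Tikhomirov~\cite{GNT}, which assumes \(\beta_4:=\sup\E|X_{jk}|^4<\infty\). It gives~\eqref{old} for \(v\ge A_0n^{-1}\log^2n\), provided that also \(|X_{jk}|\le\sqrt n/\log^3n\). Without this extra hypothesis, the factor \(Cp\) becomes \(C\log^{12}n\). As in~\cite{CMS,GNTT}, only \(\imag\Lambda_n\) is estimated for \(|u|>2+v\). The authors of~\cite{GNT} expect that the power of the logarithm can be lowered and that the fourth moment condition is best possible.

We remove the logarithms, the boundedness hypothesis and all restrictions on \(z\) and \(p\). We also find the correct growth in \(p\), which is \(p/\log p\), and we prove that the fourth moment is necessary for such a bound. The estimate is a special case of an inequality that requires only finite variances.

\subsection{Notations}
We write \(\C^+:=\{z:\imag z>0\}\) and \(\|\xi\|_p:=(\E|\xi|^p)^{1/p}\). The operator and Hilbert--Schmidt norms of a matrix are \(\|\A\|\) and \(\|\A\|_{HS}\). Unless stated otherwise, \(C\), \(c\) and the constants in \(O(\cdot)\) are absolute. For \(p,\beta\ge1\) put
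\[
\ell_p(\beta):=\frac{p}{\log(1+p/\beta)} .
\]
Up to constants, this is the \(L^p\) norm of a Poisson variable with mean \(\beta\). It increases in both arguments, and
\begin{equation}\label{ell}
\beta\le\ell_p(\beta)\le\beta+p,\qquad \ell_{Kp}(K\beta)=K\ell_p(\beta).
\end{equation}

\subsection{Main results}

\begin{definition}[Conditions \(\CondW\)]
A real symmetric or complex Hermitian matrix \(\X\) satisfies \(\CondW\) if the \(X_{jk}\), \(j\le k\), are independent and centred, \(\E|X_{jk}|^2=1\) for \(j<k\), and \(\E X_{jj}^2<\infty\). We then set
\[
B_n:=\max\Big\{1,\ \max_j\E X_{jj}^2,\ \max_{j<k}\E\min\big(|X_{jk}|^4,\,n|X_{jk}|^2\big)\Big\}.
\]
\end{definition}

Under the assumptions of~\cite{GNT} we have \(B_n\le\beta_4\). Bounded moments of order \(2+\delta\le4\) give \(B_n=O(n^{1-\delta/2})\). In the complex case the real and imaginary parts of an entry may be dependent.

\begin{theorem}\label{th:main}
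Assume that the conditions \(\CondW\) hold. There is an absolute constant \(C\) such that for all \(n\ge1\), \(p\ge1\) and \(z=u+iv\in\C^+\),
\begin{equation}\label{main}
\E|\Lambda_n(z)|^p\le\bigg(\frac{C}{nv}\cdot\frac{p}{\log(1+p/B_n)}\bigg)^p .
\end{equation}
\end{theorem}

\begin{remark}
1. Markov's inequality with \(p=t\log(t/B_n)\) gives the Poisson tail
\[
\Pb\big(nv|\Lambda_n(z)|>Ct\big)\le(B_n/t)^t,\qquad t\ge eB_n .
\]
In particular, if \(\beta_4<\infty\) and \(Q>0\), then for large \(n\), with probability at least \(1-n^{-Q}\),
\[
|\Lambda_n(z)|\le\frac{C(Q,\beta_4)}{nv}\cdot\frac{\log n}{\log\log n}.
\]
A union bound over a net makes this uniform in \(|z|\le n\), \(v\ge1/n\).

\noindent 2. If \(B_n\to\infty\), then~\eqref{main} is informative only for \(v\gg B_n/n\). It does not replace the result of~\cite{Agg} on smaller scales.
\end{remark}

The next theorem shows that~\eqref{main} is sharp. We call \(\X\) an \emph{i.i.d.\ matrix} if it is real, satisfies \(\CondW\), and has one fixed law above the diagonal and one on the diagonal, neither depending on \(n\).

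\begin{theorem}\label{th:sharp}
{\rm(i)} For every \(\beta\ge2\) there is a sequence of real matrices satisfying \(\CondW\), with \(\max_{j,k}\E X_{jk}^4\le\beta\), such that for all \(p\ge1\)
\[
\liminf_{n\to\infty}\ \sup_{z\in\C^+}nv\|\Lambda_n(z)\|_p\ge c\,\ell_p(\beta).
\]
{\rm(ii)} Let \(\X\) be an i.i.d.\ matrix with \(\E X_{12}^4=\infty\). Then \(B_n\to\infty\), and for every \(z\in\C^+\) there is \(c(z)>0\) such that \(|\E\Lambda_n(z)|\ge c(z)B_n/n\) for all large \(n\).
\end{theorem}

By (i), the sub-Gaussian growth \(\sqrt p\), which is known for \(\beta\)-ensembles~\cite{BMP}, fails under a fourth moment bound.

\begin{corollary}\label{cor:iff}
For an i.i.d.\ matrix the following are equivalent:
\begin{itemize}
\item[(a)] \(\E X_{12}^4<\infty\);
\item[(b)] \(\sup_n\sup_{z\in\C^+}nv\E|\Lambda_n(z)|<\infty\);
\item[(c)] the sequence \(n\Lambda_n(z)\) is tight for some \(z\in\C^+\).
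\end{itemize}
\end{corollary}

Indeed, (a) implies (b) by Theorem~\ref{th:main}, and (b) implies (c). If (a) fails, then \(\|n\Lambda_n(z)\|_1\) and \(\|n\Lambda_n(z)\|_2\) are both of order \(B_n\to\infty\), so the Paley--Zygmund inequality rules out (c).

\subsection{Sketch of the proof of Theorem~\ref{th:main}}
The proofs in~\cite{CMS,GNTT,GNT} start from the self-consistent equation and need high moments of individual resolvent entries. We use neither.
\begin{enumerate}
\item We build \(\W\) one row at a time. The Stieltjes transforms of the corners of \(\W\) solve a noisy transport equation. Along a characteristic, a suitable multiple of the error is nearly a martingale.
\item One row changes the trace of the resolvent by at most \(1/v\), however large its entries are. Hence the martingale has bounded jumps. Its variance and the drift are controlled by four moments, and Freedman's inequality gives the Poisson tail.
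\item Near the spectral edge the direct estimates lose a logarithm. We recover it from a crude bound for the diagonal of the resolvent, in an averaged sense and on a much larger scale (Lemma~\ref{lem:diag}).
\item The nonlinear terms are bounded by a small multiple of the quantity being estimated. This closes the argument without a union bound.
\end{enumerate}
The method of characteristics goes back to L.~Pastur. For local laws it is usually applied to a flow in continuous time; see P.~von Soosten and S.~Warzel~\cite{SW} for Wigner matrices. Martingales that add one sample at a time while moving the spectral parameter were used for covariance matrices by C.~Cheng and A.~Montanari~\cite{CM}; see also~\cite{Cheng}. The passage to small \(v\) by monotonicity is standard~\cite[Section 10]{BGK}. So is the use of the rank inequality for large entries~\cite{BS,GNT}.

\subsection{Applications of the main results}

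\subsubsection{Rate of convergence of ESD}
Let \(F_n\) and \(G_{sc}\) be the distribution functions of \(\mu_n\) and \(\mu_{sc}\), and put
\[
\Delta_n:=\sup_x|\E F_n(x)-G_{sc}(x)|,\qquad \Delta_n^*:=\sup_x|F_n(x)-G_{sc}(x)|.
\]
The study of \(\Delta_n\) under a fourth moment bound was begun by Z.~Bai~\cite{Bai}. The optimal rate \(O(n^{-1})\) was known under \(4+\delta\) moments~\cite{GT,GNTT}. The high probability bounds for \(n\Delta_n^*\) were \(\log^2n\) under \(4+\delta\) moments~\cite{GNTT} and \(\log^{12}n\) under four moments~\cite{GNT}.

\begin{theorem}\label{th:rate}
Assume that \(\X\) is real, the conditions \(\CondW\) hold and \(n\ge2\). Then
\begin{equation}\label{rate1}
\Delta_n\le\frac{CB_n}{n},
\end{equation}
and for all \(x\in\R\) and \(p\ge2\),
\begin{equation}\label{rate2}
\|F_n(x)-G_{sc}(x)\|_p\le\frac Cn\big(B_n+p+\sqrt{p\log n}\big).
\end{equation}
Consequently, for every \(Q\ge1\), with probability at least \(1-n^{-Q}\),
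\begin{equation}\label{rate3}
\Delta_n^*\le\frac{C(B_n+Q\log n)}{n}.
\end{equation}
\end{theorem}

Since \(|\E\Lambda_n(z)|\le\pi\Delta_n/v\), Theorem~\ref{th:sharp}(ii) shows that \(\Delta_n\) has exact order \(B_n/n\) for i.i.d.\ matrices with infinite fourth moment. Thus an i.i.d.\ matrix satisfies \(\Delta_n=O(n^{-1})\) if and only if \(\E X_{12}^4<\infty\). The factor \(\sqrt{\log n}\) in~\eqref{rate2} is the Gaussian fluctuation scale found by J.~Gustavsson~\cite{Gus}. The factor \(\log n\) in~\eqref{rate3} is optimal by the results of P.~Bourgade, P.~Lopatto and O.~Zeitouni~\cite{BLZ}. They found the size of the maximal deviation in the bulk for entries with sub-exponential tails.

\subsubsection{Rigidity}
Define \(\gamma_j\) by \(G_{sc}(\gamma_j)=j/n\), and put \(\hat\jmath:=\min(j,n-j)\).

\begin{corollary}\label{cor:rig}
In the setting of Theorem~\ref{th:rate}, let \(K:=C(B_n+Q\log n)\), with \(C\) as in~\eqref{rate3}. With probability at least \(1-n^{-Q}\), for all \(j\) with \(\hat\jmath\ge2K\),
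\[
|\lambda_j-\gamma_j|\le C'K\,\hat\jmath^{\,-1/3}n^{-2/3},
\]
where \(C'\) is an absolute constant.
\end{corollary}

This follows because~\eqref{rate3} gives \(|nG_{sc}(\lambda_j)-j|\le K\), and \((G_{sc}^{-1})'(s)\le C\min(s,1-s)^{-1/3}\).

\section{Proof of the main result}\label{sec:main}

We say that \(\X\) satisfies the conditions \(\CondM\) with parameter \(\beta\ge1\) if it satisfies \(\CondW\) and
\[
\E|X_{jk}|^4\le\beta\quad(j<k),\qquad \E X_{jj}^2\le\beta .
\]
Theorems~\ref{th:main} and~\ref{th:rate} are trivial if \(B_n\ge n\). Otherwise, Lemma~\ref{lem:replace} and~\eqref{ell} reduce them to the case where \(\CondM\) holds with \(\beta=17B_n\). In Sections~\ref{sec:main}--\ref{sec:rate} we assume \(\CondM\), prove the bounds with \(\beta\) in place of \(B_n\), and write \(\ell_p:=\ell_p(\beta)\).

For \(0\le k\le n\) let \(\W_k\) be the upper left \(k\times k\) corner of \(\W\). Let \(\E_k\) denote the conditional expectation given \(\W_k\). For \(\zeta\in\C^+\) put
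\[
t_k:=k/n,\qquad \RR_k(\zeta):=(\W_k-\zeta)^{-1},\qquad w_k(\zeta):=\zeta+\frac1n\Tr\RR_k(\zeta).
\]
The deterministic counterpart of \(w_k\) is \(\omega_{t_k}\), where \(\omega_t(\zeta):=\zeta+\sqrt t\,m_{sc}(\zeta/\sqrt t)\) and \(\omega_0(\zeta):=\zeta\). The number \(\omega_t(\zeta)\) is the root in \(\C^+\) of \(\omega+t/\omega=\zeta\). It satisfies \(|\omega_t|>\sqrt t\) and \(\omega_t'=\omega_t^2/(\omega_t^2-t)\). We introduce
\[
Y_k(\zeta):=n\imag\zeta\,\big(w_k(\zeta)-\omega_{t_k}(\zeta)\big),\qquad N(z):=nv\imag m_{sc}(z).
\]
Then \(Y_n(z)=nv\Lambda_n(z)\), \(Y_0=0\) and \(|Y_k|\le2n\). For fixed \(u\), the function \(N(u+iv)\) increases continuously from \(0\) to \(n\) as \(v\) runs over \((0,\infty)\).

Let \(\x\in\C^k\) be the part of column \(k+1\) of \(\W\) above the diagonal, and put
\[
q_k(\zeta):=\zeta-W_{k+1,k+1}+\x^*\RR_k(\zeta)\x .
\]
Schur's formula gives \(\det(\zeta-\W_{k+1})=q_k(\zeta)\det(\zeta-\W_k)\). Taking logarithmic derivatives, we obtain
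\begin{equation}\label{recursion}
w_{k+1}=w_k-\frac1n\frac{q_k'}{q_k}.
\end{equation}
Moreover \(\E_kq_k=w_k\) and \(\E_kq_k'=w_k'\). Lemma~\ref{lem:nev} applies to \(w_k\), \(q_k\) and \(\omega_t\). In particular \(|q_k'/q_k|\le1/\imag\zeta\).

For \(p\ge2\) we use the weak \(L^p\) norm \(\|\xi\|_{*}:=\sup_E\Pb(E)^{1/p-1}\E|\xi|\one[E]\), where \(E\) ranges over events of positive probability. It satisfies the triangle inequality. With \([\xi]:=\sup_{s>0}s\Pb(|\xi|>s)^{1/p}\), we have the standard bounds
\begin{equation}\label{weak}
[\xi]\le\|\xi\|_*\le2[\xi],\qquad \E|\xi|\le\|\xi\|_*\le\|\xi\|_p,\qquad \|\xi\|_{p/2}\le2\|\xi\|_* .
\end{equation}
Define the finite quantity
\[
M:=\max_{k\le n}\sup_{\zeta\in\C^+}\|Y_k(\zeta)\|_* .
\]
The main step is the following estimate, which we prove in Section~\ref{sec:char}.

\begin{theorem}\label{th:key}
For every \(\ve\in(0,1)\) there is a constant \(C_\ve\), depending only on \(\ve\), such that for all \(p\ge2\), \(z\in\C^+\) and \(0<s\le N(z)\),
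\[
s\,\Pb(|Y_n(z)|>s)^{1/p}\le C_\ve\ell_p+\ve M .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix \(z=u+iv\) and \(s>0\). We claim that
\begin{equation}\label{allz}
s\,\Pb(|Y_n(z)|>4s)^{1/p}\le C_\ve\ell_p+\ve M .
\end{equation}
If \(s\le N(z)\), this follows from Theorem~\ref{th:key}. If \(s\ge n\), the probability is zero. In the remaining case choose \(z'=u+iv'\) with \(v'>v\) and \(N(z')=s\). Applying~\eqref{monotone} to \(m_n\) and to \(m_{sc}\), we get
\[
|Y_n(z)|\le|Y_n(z')|+nv'\imag m_n(z')+N(z')\le2|Y_n(z')|+2s .
\]
So~\eqref{allz} follows from Theorem~\ref{th:key} at \(z'\). By~\eqref{weak}, \(\|Y_n(z)\|_*\le8(C_\ve\ell_p+\ve M)\) for all \(z\).

For \(1\le k\le n\), the \(k\times k\) corner of \(\X\) satisfies \(\CondM\) with the same \(\beta\). By scaling, \(Y_k(\zeta)=k\imag\zeta'\,\Lambda_k(\zeta')\), where \(\zeta'=\zeta/\sqrt{t_k}\) and \(\Lambda_k\) refers to this corner normalized by \(\sqrt k\). The last bound therefore applies to every \(Y_k\), and the quantity \(M\) of the corner is at most that of \(\X\). Thus \(M\le8C_\ve\ell_p+8\ve M\). Taking \(\ve=1/16\), we conclude that
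\begin{equation}\label{Mbound}
M\le C\ell_p .
\end{equation}
To finish, apply~\eqref{Mbound} with \(2p\) in place of \(p\), and use~\eqref{weak} and \(\ell_{2p}\le2\ell_p\).
\end{proof}

\section{Bounds for the diagonal entries of the resolvent}\label{sec:diag}

For \(n/2\le k\le n\) define
\[
\Phi_k(\zeta):=\sum_{i=1}^k\big|\RR_k(\zeta)_{ii}+1/\omega_{t_k}(\zeta)\big|^2 .
\]
In the following lemma we can afford any fixed power of \(1/r\).

\begin{lemma}\label{lem:diag}
Let \(n/2\le k\le n\), \(u\in\R\), \(0<r\le1\) and \(p\ge2\). Then
\begin{equation}\label{Phi}
\|\Phi_k(u+ir)\|_p\le Cr^{-6}(\ell_p+M).
\end{equation}
Moreover, for every \(v>0\),
\begin{equation}\label{diag}
\frac1n\sum_{i=1}^k|\RR_k(u+iv)_{ii}|^2\le\frac2{r^2}+\frac{8r\imag w_k(u+iv)}{v}+\frac{4\Phi_k(u+ir)}{nv^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write \(\zeta=u+ir\), \(\RR=\RR_k(\zeta)\), \(\Phi=\Phi_k(\zeta)\) and \(\mu=-1/\omega_{t_k}(\zeta)\). Then \(|\mu|\le\min(\sqrt2,1/r)\). Fix \(l\le k\). Let \(\G\) be the resolvent at \(\zeta\) of the matrix \(\W_k\) with row and column \(l\) deleted. Let \(\E^{(l)}\) be the conditional expectation given this minor, and let \(\x\) be the deleted column without its diagonal entry. Put
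\[
q:=\zeta-W_{ll}+\x^*\G\x,\qquad q^\circ:=\E^{(l)}q=\zeta+n^{-1}\Tr\G .
\]
The imaginary parts of \(q\), \(q^\circ\) and \(w_k(\zeta)\) are at least \(r\), and \(\RR_{ll}=-1/q\). By Lemma~\ref{lem:forms} and the identity~\eqref{recursion} for the deletion of row \(l\),
\begin{equation}\label{qq}
\E^{(l)}|q-q^\circ|^2\le\frac{C\beta}{nr^2},\qquad |q^\circ-w_k(\zeta)|\le\frac1{nr}.
\end{equation}

\emph{The mean of \(\Phi\).} From~\eqref{qq} we get \(\E|\RR_{ll}+1/w_k(\zeta)|^2\le C\beta r^{-6}/n\). Also
\[
|1/w_k(\zeta)+\mu|^2\le\frac2r\cdot\frac{|Y_k(\zeta)|}{nr^3}.
\]
Summing over \(l\) gives \(\E\Phi\le Cr^{-6}(\beta+M)\).

\emph{The fluctuation of \(\Phi\).} For \(i\ne l\) we have
\begin{equation}\label{fi}
f_i:=\RR_{ii}-\G_{ii}=-\frac{(\G\x)_i(\x^*\G)_i}{q},\qquad \sum_{i\ne l}|f_i|\le\frac{\|\G\x\|^2}{|q|}\le\frac1r .
\end{equation}
Let \(c_i:=\G_{ii}-\mu\) and \(\A:=\G\operatorname{diag}(\overline{c_i})\G\), so that \(|c_i|\le2/r\) and \(\|\A\|\le2r^{-3}\). Then
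\[
\Phi=\sum_{i\ne l}|c_i|^2+\Big|\frac1q+\mu\Big|^2-2\re\frac{\x^*\A\x}{q}+\sum_{i\ne l}|f_i|^2 .
\]
The first term depends only on the minor. By~\eqref{fi}, each of the other three is at most \(4r^{-2}\) in modulus. We bound their conditional variances using~\eqref{qq}, \eqref{fi} and Lemma~\ref{lem:forms}:
\begin{align*}
\E^{(l)}\Big(\Big|\frac1q+\mu\Big|^2-\Big|\frac1{q^\circ}+\mu\Big|^2\Big)^2&\le Cr^{-6}\E^{(l)}|q-q^\circ|^2\le\frac{C\beta}{nr^8},\\
\E^{(l)}\Big|\frac{\x^*\A\x}{q}-\frac{\Tr\A}{nq^\circ}\Big|^2&\le\frac{C\beta\|\A\|^2}{nr^2}+\frac{C\|\A\|^2}{r^4}\E^{(l)}|q-q^\circ|^2\le\frac{C\beta}{nr^{12}},\\
\E^{(l)}\Big(\sum_{i\ne l}|f_i|^2\Big)^2&\le r^{-4}\sum_{i\ne l}\E^{(l)}|(\G\x)_i(\x^*\G)_i|^2\le\frac{C\beta}{nr^8}.
\end{align*}
Hence \(|\Phi-\E^{(l)}\Phi|\le Cr^{-2}\) and \(\E^{(l)}|\Phi-\E^{(l)}\Phi|^2\le C\beta r^{-12}/n\). By independence, \(\E_l\Phi-\E_{l-1}\Phi=\E_l(\Phi-\E^{(l)}\Phi)\). Lemma~\ref{lem:mart} with \(b=Cr^{-6}\) now gives \(\|\Phi-\E\Phi\|_p\le Cr^{-6}\ell_p\). This proves~\eqref{Phi}.

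\emph{Proof of~\eqref{diag}.} The spectral measure of \(\W_k\) at the \(i\)-th basis vector gives mass at most \(2r\imag\RR_{ii}\) to \([u-r,u+r]\). Splitting the spectral integral and using the Cauchy--Schwarz inequality on this interval, we obtain
\[
|\RR_k(u+iv)_{ii}|^2\le\frac2{r^2}+4r\imag\RR_{ii}\,\frac{\imag\RR_k(u+iv)_{ii}}{v}.
\]
Now insert \(\imag\RR_{ii}\le2+|\RR_{ii}-\mu|^2\), sum over \(i\), and use \(\imag\RR_k(u+iv)_{ii}\le1/v\) in the terms containing \(\mu\).
\end{proof}

\section{Estimate of \(Y_n\)}\label{sec:char}

In this section we prove Theorem~\ref{th:key}. It is trivial for \(s\le100\ell_p\), so we fix \(z=u+iv\) with
\[
N:=N(z)\ge100\beta .
\]
Unless indicated otherwise, sums over \(k\) run from \(0\) to \(n-1\).

\subsection{The characteristic}
Put
\[
\omega:=\omega_1(z)=-\frac1{m_{sc}(z)},\qquad y:=\imag\omega,\qquad \rho:=\imag m_{sc}(z)=\frac y{|\omega|^2},\qquad h:=\frac1{n\omega}.
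\]
Then \(|\omega|>1\) and \(\rho\le\min(1,y)\). For \(0\le k\le n\) define
\begin{gather*}
z_k:=\omega+kh,\qquad d_k:=|\omega|^2-t_k,\qquad b_k:=\omega^2-t_k,\\
v_k:=\imag z_k=\rho d_k,\qquad \theta_k:=\frac{d_n}{d_k}=\frac v{v_k},\qquad \tau_k:=\frac1{nd_k}.
\end{gather*}
Thus \(z_n=z\), \(\omega_{t_k}(z_k)=\omega\) and \(\omega_{t_k}'(z_k)=\omega^2/b_k\). Direct computation gives
\begin{equation}\label{ident}
|b_k|^2=d_k^2+4t_ky^2,\quad \tau_k=\frac{y}{n|\omega|^2v_k},\quad nv_k\rho=\frac N{\theta_k},\quad \max\Big(\tau_k,\frac{|h|}{v_k}\Big)\le\frac{\theta_k}N .
\end{equation}
In particular \(d_k\), \(v_k\) and \(|b_k|\) change by at most one percent in one step. We also set
\[
r_k:=\max(d_k,\theta_k)^{1/12}\ \text{ if }d_k<1/2,\qquad r_k:=1\ \text{ otherwise}.
\]
Note that \(d_k<1/2\) implies \(k>n/2\). We have \(d_k-d_{k+1}=1/n\), \(d_n\ge1/n\) and \(\sum_{d_k\ge1/2}\tau_k\le2\). Comparing sums with integrals against \(dx/x\) over \([d_n,d_0]\), we obtain for \(0<\alpha\le1\)
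\begin{equation}\label{sums}
\sum_{\theta_k>\alpha}\tau_k\le\log\frac1\alpha,\quad \sum_{\theta_k\le\alpha}\theta_k^{1/4}\tau_k\le C\alpha^{1/4},\quad \sum_kr_k^{1/2}\tau_k\le C,\quad \sum_k\tau_k\le\log(1+n).
\end{equation}

An error made at step \(k\) will enter \(Y_n(z)\) with the weight
\[
a_k:=\frac{v|b_k|}{v_k|b_n|}=\frac{|b_k|/d_k}{|b_n|/d_n}.
\]

\begin{lemma}\label{lem:weights}
We have \(a_k\le1\), \(|b_n|\le4|b_k|\) and \(\sum_ka_k\min(1,y/d_k)\,\tau_k\le C\).
\end{lemma}

\begin{proof}
By~\eqref{ident}, \(|b_k|/d_k\) increases with \(k\), so \(a_k\le1\). If \(t_k\ge1/2\), then \(|b_n|^2\le2|b_k|^2\). If \(t_k<1/2\), then \(|b_k|\ge|\omega|^2/2\ge|b_n|/4\). Next, \(|b_k|/d_k\le1+2y/d_k\) and \(|b_n|/d_n\ge\max(1,2y/d_n)\). Hence \(a_k\le\theta_k+\min(1,d_n/y)\). It remains to use \(\sum_k\theta_k\tau_k\le C\) and
\[
\sum_k\min(1,y/d_k)\,\tau_k\le\int_{d_n}^\infty\min(1,y/x)\frac{dx}x\le1+\log_+(y/d_n). \qedhere
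\]
\end{proof}

\subsection{Control parameters}
Let \(e_k:=w_k(z_k)-\omega\) for \(k\le n\). For \(k<n\) we define the following functions of \(\W_k\):
\begin{align*}
\delta_k&:=\frac{|e_k|+v_k|w_k'(z_k)-\omega^2/b_k|}{y},\\
\chi_k&:=\delta_k+\one[d_k<1/2]\,\frac{\Phi_k(\re z_{k+1}+ir_k)}{nv_ky},\\
\Gamma_k&:=\frac{v_k}y\Big(1+\frac1n\sum_{i=1}^k|\RR_k(z_{k+1})_{ii}|^2\Big).
\end{align*}
Cauchy's formula on the circle \(|\zeta-z_k|=v_k/2\) gives \(\|\delta_k\|_*\le CM/(nv_ky)\). Since \(nv_ky\ge N/\theta_k\) and \(r_k^{-6}\le\theta_k^{-1/2}\), the bound~\eqref{Phi} yields
\begin{equation}\label{chi}
\|\chi_k\|_*\le C\theta_k^{1/2}\,\frac{\ell_p+M}{N}.
\end{equation}

Let \(J_k\) be the segment \([z_k,z_{k+1}]\). For \(\zeta\in J_k\) and real \(\lambda\), the ratios \(|\lambda-\zeta|/|\lambda-z_k|\) and \(\imag\zeta/v_k\) lie in \([0.99,1.01]\). By the spectral representation and Lemma~\ref{lem:nev},
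\begin{equation}\label{segment}
\imag w_k+v_k|w_k'|+v_k^2|w_k''|\le Cy(1+\delta_k)\quad\text{on }J_k .
\end{equation}
Recall the Ward identity \(1+n^{-1}\|\RR_k(\zeta)\|_{HS}^2=\imag w_k(\zeta)/\imag\zeta\). It gives the first of the bounds
\begin{equation}\label{Gamma}
\Gamma_k\le C(1+\delta_k),\qquad \Gamma_k\le C(r_k+\chi_k).
\end{equation}
For \(d_k\ge1/2\) the second bound follows from the first. For \(d_k<1/2\) it follows from~\eqref{diag} with \(r=r_k\), because \(v_k/y\le d_k\le r_k^3\).

Write \(\xi:=q_k(z_{k+1})-w_k(z_{k+1})=\xi_o+\xi_d\). Here \(\xi_o\) is the off-diagonal part of the quadratic form \(\x^*\RR_k(z_{k+1})\x\), and \(\xi_d\) consists of its centred diagonal part and \(-W_{k+1,k+1}\). Lemma~\ref{lem:forms}, the Ward identity, \eqref{ident} and~\eqref{segment} give
\begin{equation}\label{xi}
\E_k\Big|\frac{\xi_d}\omega\Big|^2\le\beta\Gamma_k\tau_k,\quad \E_k\Big|\frac{\xi_o}\omega\Big|^2\le C(1+\delta_k)\tau_k,\quad \E_k\Big|\frac{\xi_o}\omega\Big|^4\le C\beta^2(1+\delta_k)^2\tau_k^2 .
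\end{equation}

\subsection{One step}
Define
\[
D_k:=\Big(\frac{q_k'}{q_k}-\frac{w_k'}{w_k}\Big)(z_{k+1}),\qquad \eta_k:=\min\Big\{1,\ \frac{y^2}{d_k^2}+r_k+\chi_k\Big\}^{1/2}.
\]
By Lemma~\ref{lem:nev} we always have \(|D_k|\le2/v_{k+1}\).

\begin{lemma}\label{lem:step}
On the event \(\{|e_k|\le y/2\}\) we have \(\delta_k\le3\),
\begin{equation}\label{D}
\E_k|D_k|^2\le\frac{C\beta\eta_k^2\tau_k}{v_k^2},\qquad |\E_kD_k|\le\frac{C\beta\eta_k\tau_k}{v_k},
\end{equation}
and
\begin{equation}\label{step}
e_{k+1}=\Big(1+\frac1{nb_k}+O(\delta_k\tau_k)\Big)e_k-\frac{D_k}n+O\Big(\frac{\eta_k\tau_k}{nv_k}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nev}, \(v_k|w_k'(z_k)|\le3y/2\) and \(v_k|\omega^2/b_k|\le y\). Hence \(\delta_k\le3\). In the same way \(|w_k-w_k(z_k)|\le y/4\) on \(J_k\), so \(|\omega|/4\le|w_k|\le2|\omega|\) there.

Let \(I_k:=n^{-1}\|\RR_k(z_k)^2\|_{HS}^2\). We first show that
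\begin{equation}\label{gain}
\frac{v_k^3I_k}y+\frac{y^2}{|\omega|^2}+\beta\tau_k+\Gamma_k\le C\eta_k^2 .
\end{equation}
Each term is bounded by a constant, so it suffices to compare it with \(y^2/d_k^2+r_k+\chi_k\). We have \(\re(\omega^2/b_k)\ge|\omega|^2d_k/|b_k|^2\) and \(v_k=yd_k/|\omega|^2\). Therefore~\eqref{fourth} and~\eqref{ident} give
\[
2v_k^3I_k=\imag w_k(z_k)-v_k\re w_k'(z_k)\le y\Big(1-\frac{d_k^2}{|b_k|^2}+\delta_k\Big)\le y\Big(\frac{4y^2}{d_k^2}+\delta_k\Big).
\]
Next, \(y/|\omega|\le y/d_k\) if \(d_k<1/2\), and \(r_k=1\) otherwise. Also \(\beta\tau_k\le\theta_k\le r_k\) by~\eqref{ident}. The term \(\Gamma_k\) is covered by~\eqref{Gamma}. This proves~\eqref{gain}.

\emph{Proof of~\eqref{D}.} Write \(w\), \(w'\) and \(\xi'=q_k'-w_k'\) for the values at \(z_{k+1}\). We have the exact identity
\begin{equation}\label{Did}
D_k\Big(1+\frac\xi w\Big)=\frac{\xi'}w-\frac{w'\xi}{w^2}.
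\end{equation}
We use it if \(|\xi|\le|w|/2\), and we use \(|D_k|\le2/v_{k+1}\) otherwise. This gives
\[
\E_k|D_k|^2\le C\E_k\Big|\frac{\xi'}\omega\Big|^2+\frac{Cy^2}{v_k^2|\omega|^2}\E_k\Big|\frac\xi\omega\Big|^2+\frac C{v_k^2}\Big(\E_k\Big|\frac{\xi_o}\omega\Big|^4+\E_k\Big|\frac{\xi_d}\omega\Big|^2\Big).
\]
By Lemma~\ref{lem:forms},
\[
\E_k\Big|\frac{\xi'}\omega\Big|^2\le\frac{C\beta I_k}{n|\omega|^2}=\frac{C\beta\tau_k}{v_k^2}\cdot\frac{v_k^3I_k}y .
\]
By~\eqref{xi} and~\eqref{Gamma}, \(\E_k|\xi/\omega|^2\le C\beta\tau_k\). Together with~\eqref{xi}, these bounds show that \(\E_k|D_k|^2\) is at most \(C\beta\tau_kv_k^{-2}\) times the left side of~\eqref{gain}. This is the first bound in~\eqref{D}. The right side of~\eqref{Did} is conditionally centred, so \(\E_kD_k=-\E_k(D_k\xi)/w\). The second bound follows from the Cauchy--Schwarz inequality.

\emph{Proof of~\eqref{step}.} On \(J_k\), the Cauchy--Schwarz inequality and~\eqref{gain} give
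\[
|w_k''|\le C\Big(\frac{yI_k}{v_k}\Big)^{1/2}\le\frac{C\eta_ky}{v_k^2},\qquad \frac{|w_k'|^2}{|\omega|}\le\frac{Cy^2}{v_k^2|\omega|}\le\frac{C\eta_ky}{v_k^2}.
\]
Evaluate~\eqref{recursion} at \(z_{k+1}=z_k+h\), and expand \(w_k\) and \(w_k'/w_k\) around \(z_k\). We obtain
\[
e_{k+1}=e_k+\frac{w_k'(z_k)}n\Big(\frac1\omega-\frac1{w_k(z_k)}\Big)-\frac{D_k}n+O\Big(\frac{\eta_ky}{n^2|\omega|^2v_k^2}\Big).
\]
By~\eqref{ident} the remainder has the stated size. The second term on the right equals
\[
\frac{w_k'(z_k)\,e_k}{n\omega w_k(z_k)}=\Big(\frac1{nb_k}+O\Big(\frac{y\delta_k}{n|\omega|^2v_k}\Big)\Big)e_k=\Big(\frac1{nb_k}+O(\delta_k\tau_k)\Big)e_k. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:key}}
Put
\[
S_k:=\sum_{j\le k}\min(1,\chi_j)^{1/2}\tau_j .
\]
Fix \(\alpha\in(0,1)\). For \(\theta_j\le\alpha\) we use \(\chi_j^{1/2}\le\theta_j^{1/4}+\theta_j^{-1/4}\chi_j\). By~\eqref{sums} and~\eqref{chi},
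\[
S_{n-1}\le\log\frac1\alpha+C+T,\qquad T:=\sum_{\theta_j\le\alpha}\theta_j^{-1/4}\chi_j\tau_j,\qquad \|T\|_*\le C\alpha^{1/4}\frac{\ell_p+M}N .
\]
Choose \(\alpha\) so that the last constant \(C\alpha^{1/4}\) is at most \(\ve\). Then there is \(A=A(\ve)\) such that
\begin{equation}\label{Sbad}
\Pb(S_{n-1}>A)^{1/p}\le\Pb(T>1)^{1/p}\le\ve\,\frac{\ell_p+M}{s}.
\end{equation}

Let \(\sigma\) be the first \(k<n\) for which \(|e_k|>y/2\) or \(S_k>A\), and let \(\sigma:=n\) if there is no such \(k\). This is a stopping time. For \(k<\sigma\), Lemma~\ref{lem:step} applies, and
\[
\delta_k\le3\min(1,\chi_k),\qquad \eta_k\le\min(1,y/d_k)+r_k^{1/2}+\min(1,\chi_k)^{1/2}.
\]
Hence, by Lemma~\ref{lem:weights} and~\eqref{sums},
\begin{equation}\label{budget}
\sum_{k<\sigma}(\delta_k\tau_k+\tau_k^2)+\sum_{k<\sigma}a_k\eta_k\tau_k\le C(1+A).
\end{equation}

Now let \(Z_k:=nv\,b_ke_k/b_n\), so that \(Z_0=0\) and \(Z_n=Y_n(z)\). We have
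\[
b_{k+1}\Big(1+\frac1{nb_k}\Big)=b_k\Big(1-\frac1{n^2b_k^2}\Big),\qquad |b_k|\ge d_k .
\]
So for \(k<\sigma\), \eqref{step} and~\eqref{D} give
\[
Z_{k+1}=\big(1+O(\delta_k\tau_k+\tau_k^2)\big)Z_k-\frac{vb_{k+1}}{b_n}(D_k-\E_kD_k)+O(\beta a_k\eta_k\tau_k).
\]
Consider the martingale
\[
L_k:=\sum_{j<\min(k,\sigma)}\frac{vb_{j+1}}{b_n}(D_j-\E_jD_j).
\]
Its increments are bounded by \(4a_{j+1}\le4\). By~\eqref{D} and~\eqref{budget}, its conditional variances sum to at most
\[
C\beta\sum_{j<\sigma}a_j^2\eta_j^2\tau_j\le C\beta(1+A).
\]
The discrete Gronwall inequality, \eqref{budget} and Lemma~\ref{lem:mart} now yield
\begin{equation}\label{Zmax}
\Big\|\max_{k\le\sigma}|Z_k|\Big\|_p\le C_\ve\Big(\beta+\Big\|\max_k|L_k|\Big\|_p\Big)\le C_\ve'\ell_p .
\end{equation}

Suppose that \(S_{n-1}\le A\) and \(\max_{k\le\sigma}|Z_k|\le s/8\). By Lemma~\ref{lem:weights} and \(s\le N\),
\[
|e_\sigma|\le\frac{4|Z_\sigma|}{nv}\le\frac\rho2\le\frac y2 .
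\]
This forces \(\sigma=n\), and then \(|Y_n(z)|\le s/8\). Thus~\eqref{Sbad}, \eqref{Zmax} and Markov's inequality give
\[
s\Pb(|Y_n(z)|>s)^{1/p}\le8C_\ve'\ell_p+\ve(\ell_p+M),
\]
which proves the theorem. \qed

\section{Rate of convergence}\label{sec:rate}

In this section we prove Theorem~\ref{th:rate} by following the logarithm of the determinant along a characteristic. Fix \(x\in\R\) and \(p\ge2\). We may assume that \(100\ell_p<n\), since otherwise~\eqref{rate2}, and~\eqref{rate1} when \(p=2\), are trivial. Choose \(z=x+iv\) with \(N(z)=100\ell_p\), and keep the notation of Section~\ref{sec:char}. From~\eqref{Mbound} and~\eqref{chi} with exponent \(4p\), and from~\eqref{weak},
\begin{equation}\label{inputs}
\|Y_k(\zeta)\|_{2p}\le C\ell_p,\qquad \|\delta_k\|_{2p}\le\|\chi_k\|_{2p}\le C\theta_k^{1/2}.
\end{equation}

\subsection{Smoothing}
We use the principal branch of the logarithm. Let
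\[
H_k(\zeta):=\Tr\log(\zeta-\W_k),\qquad U:=H_n(z)-n\int\log(z-\lambda)\,\mu_{sc}(d\lambda).
\]
The last integral equals \(\log\omega+1/(2\omega^2)\), as one sees by differentiating in \(z\) and letting \(z\to i\infty\). For real \(\lambda\) we have the elementary inequality
\[
\Big|\arg(z-\lambda)-\pi\one[\lambda>x]+v\re\frac1{\lambda-z}\Big|\le Cv\imag\frac1{\lambda-z}.
\]
Integrating it against \(n\mu_n\) and \(n\mu_{sc}\), we obtain
\begin{equation}\label{smooth}
\big|\pi n(F_n(x)-G_{sc}(x))+\imag U\big|\le C(|Y_n(z)|+N).
\end{equation}
The right side has \(L^p\) norm at most \(C\ell_p\).

\subsection{Martingale representation}
We have \(H_{k+1}-H_k=\log q_k\), because both sides are analytic on \(\C^+\), have the same exponential, and their difference tends to zero at \(i\infty\). Also \(H_k'(\zeta)=-n(w_k(\zeta)-\zeta)\). Put
\[
g_k:=\frac{w_k(z_{k+1})-\omega}\omega,\qquad s_k:=\frac{w_k'(z_{k+1})-1}{n\omega^2},\qquad \phi_k:=\arg q_k(z_{k+1})-\arg\omega .
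\]
Taylor's formula at \(z_{k+1}\), with~\eqref{segment} and~\eqref{ident}, gives
\[
H_k(z_{k+1})-H_k(z_k)=-g_k+\frac{t_{k+1}}{\omega^2}+\frac{s_k}2+O\big((1+\delta_k)\theta_k\tau_k\big).
\]
Since \(\sum_kt_{k+1}=(n+1)/2\), summation yields
\begin{equation}\label{U}
\imag U=\sum_k\Big(\phi_k-\imag g_k+\frac{\imag s_k}2\Big)+O\Big(1+\sum_k\mathcal E_k\Big),
\end{equation}
where
\[
\mathcal E_k:=|g_k|^2+\beta\Gamma_k\tau_k+\beta\big((1+\delta_k)\tau_k\big)^{3/2}+(\delta_k+\theta_k)\tau_k .
\]

Let \(\kappa:=q_k(z_{k+1})/\omega-1=g_k+\xi/\omega\). We have \(|\phi_k|<\pi\), and \(\phi_k=\imag\log(1+\kappa)\) if \(|\kappa|\le1/2\). Therefore \(|\phi_k|\le C|\kappa|\) and
\[
\big|\phi_k-\imag(\kappa-\kappa^2/2)\big|\le C\min(|\kappa|^2,|\kappa|^3)\le C\big(|g_k|^2+|\xi_d/\omega|^2+|\xi_o/\omega|^3\big).
\]
By~\eqref{xi} and the Cauchy--Schwarz inequality, the conditional mean of the right side is \(O(\mathcal E_k)\). Since \(\X\) is real, \(\E_k\xi_o^2=2n^{-2}\sum_{i\ne j}\RR_k(z_{k+1})_{ij}^2\), and \(\E_k\xi_o\xi_d=0\). This gives \(\E_k(\xi/\omega)^2=2s_k+O(\beta\Gamma_k\tau_k)\). Consequently
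\begin{equation}\label{phi}
\E_k\phi_k=\imag g_k-\imag s_k+O(\mathcal E_k),\qquad \E_k\phi_k^2\le C(\tau_k+\mathcal E_k).
\end{equation}

Next, \eqref{segment} and the definition of \(\delta_k\) give
\[
s_k=\frac1{nb_k}-\frac1{n\omega^2}+O(\mathcal E_k).
\]
The sum \(\sum_k(nb_k)^{-1}\) differs from \(\int_0^1(\omega^2-t)^{-1}dt\) by \(O(\sum_k\tau_k^2)=O(1)\). The imaginary part of this integral is at most \(\pi\) in modulus. Combining this with~\eqref{U} and~\eqref{phi}, we arrive at
\begin{equation}\label{Umart}
\imag U=\sum_k(\phi_k-\E_k\phi_k)+O\Big(1+\sum_k\mathcal E_k\Big).
\end{equation}

\subsection{Conclusion of the proof}
By~\eqref{segment} and~\eqref{ident},
\[
|g_k|^2\le\frac{2|Y_k(z_k)|^2}{N}\,\theta_k\tau_k+C(1+\delta_k)^2\tau_k^2 .
\]
Hence~\eqref{inputs}, \eqref{Gamma}, \eqref{sums} and \(\tau_k\le\theta_k\) imply
\[
\Big\|\sum_k\mathcal E_k\Big\|_p\le C\ell_p\sum_k\big(r_k+\theta_k^{1/2}\big)\tau_k\le C\ell_p .
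\]
Take expectations in~\eqref{smooth} and~\eqref{Umart} with \(p=2\). Since \(\ell_2\le3\beta\), this proves~\eqref{rate1}.

For~\eqref{rate2} we use the Burkholder--Rosenthal inequality in the form~\cite[Theorem 4.1]{Pin}. It states that for \(p\ge2\) and martingale differences \(\zeta_k\) with \(\E_k\zeta_k=0\),
\[
\Big\|\sum_k\zeta_k\Big\|_p\le C\sqrt p\,\Big\|\sum_k\E_k\zeta_k^2\Big\|_{p/2}^{1/2}+Cp\,\Big\|\max_k|\zeta_k|\Big\|_p .
\]
By~\eqref{phi} and~\eqref{sums}, the martingale in~\eqref{Umart} therefore has \(L^p\) norm at most \(C\sqrt{p(\log n+\ell_p)}+Cp\). As \(\ell_p\le\beta+p\), we get~\eqref{rate2}.

Finally, by monotonicity, \(\Delta_n^*\le1/n+\max_{j<n}|F_n(\gamma_j)-j/n|\). So~\eqref{rate3} follows from~\eqref{rate2} with \(p=\max(2,(Q+1)\log n)\), Markov's inequality and a union bound. \qed

\section{Optimality}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{th:sharp}{\rm(i)}]
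Let \(a:=10^{-5}\beta\) and let \(n\) be large. Take independent random signs \(\epsilon_{jk}\), \(j\le k\). Independently of them, take independent symmetric variables \(\pi_{jk}\in\{0,\pm1\}\), \(j<k\), with \(\Pb(\pi_{jk}\ne0)=2a/n^2\). Put
\[
X_{jj}:=\epsilon_{jj},\qquad X_{jk}:=(1-200a/n)^{1/2}\epsilon_{jk}+10\sqrt n\,\pi_{jk}\quad(j<k).
\]
These variables have unit variance, and \(\E X_{12}^4\to1+\beta/5<\beta\).

The number \(\nu_n\) of nonzero \(\pi_{jk}\) converges in law to a Poisson variable \(\Pi\) with mean \(a\). With probability tending to one, the corresponding pairs \(\{j,k\}\) are disjoint, and the part of \(\W\) formed by the signs has norm at most \(3\) (see~\cite[Chapter 5]{BS}). On this event, by Weyl's inequality, \(\W\) has \(\nu_n\) eigenvalues in \([7,13]\).

Fix a smooth function \(f\ge0\) that is supported in \([6,14]\) and equals \(1\) on \([7,13]\). Then \(\liminf_n\|\Tr f(\W)\|_p\ge\|\Pi\|_p\). Since \(\int f\,d\mu_{sc}=0\), the Helffer--Sj\"ostrand formula gives
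\[
\Tr f(\W)=\frac{2n}\pi\re\int_{\C^+}\overline\partial\tilde f(z)\,\Lambda_n(z)\,du\,dv .
\]
Here \(\tilde f\) is an almost analytic extension of \(f\) with compact support and \(|\overline\partial\tilde f|\le Cv\). Thus \(\|\Tr f(\W)\|_p\le C\sup_znv\|\Lambda_n(z)\|_p\).

It remains to show that \(\|\Pi\|_p\ge c\ell_p(\beta)\). For \(p\le\beta\) this follows from \(\E\Pi=a\) and~\eqref{ell}. For \(p>\beta\) take \(j:=\lceil\ell_p(\beta)\rceil\). Then \(j\le4p\) and \(j\log(j/a)\le Cp\), so \(\Pb(\Pi=j)\ge e^{-a}(a/j)^j\ge e^{-Cp}\). Hence \(\|\Pi\|_p\ge cj\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}{\rm(ii)}]
In this proof constants may depend on \(z\) and on the laws of the entries. Put \(L:=B_n/n\). By monotone and dominated convergence, \(nL\to\infty\) and \(L\to0\). For large \(n\) we have \(B_n=\E\min(X_{12}^4,nX_{12}^2)\). Write \(m:=m_{sc}(z)\), \(\omega:=z+m=-1/m\) and \(\psi(s):=\min(|s|,|s|^2)\).

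Let \(\RR:=(\W-z)^{-1}\), and let \(\G\) be the resolvent of \(\W\) with the first row and column deleted. Let \(\x\) be the deleted column without its diagonal entry. Define
\[
q:=z-W_{11}+\x^*\G\x,\qquad S:=\frac1n\sum_{i\ge2}(X_{1i}^2-1),\qquad q^\circ:=\omega+mS,\qquad e:=q-q^\circ .
\]
Then \(\RR_{11}=-1/q\) and \(\E m_n(z)=-\E q^{-1}\). Also \(\E S=0\), \(S\ge-1\), \(\imag q\ge v\) and \(\imag q^\circ=v+(1+S)\imag m\).

\emph{Step 1: \(\E\psi(S)\ge cL\).} The function \(f(s):=\exp(-s)-1+s\) is comparable to \(\psi\) on \([-1,\infty)\). With \(T:=(X_{12}^2-1)/n\), independence gives
\[
\E f(S)=(1+\E f(T))^{n-1}-1\ge(n-1)\E f(T).
\]
Restricting to \(X_{12}^2\ge2\), we see that \(\E\psi(T)\ge(B_n-4)/(4n^2)\). The claim follows.

\emph{Step 2: \(\E\psi(e)=o(L)\).} We have
\[
e=-W_{11}+\sum_{i\ne j}x_i\G_{ij}x_j+\Big(\frac1n\Tr\G-m\Big)+\frac1n\sum_{i\ge2}(X_{1i}^2-1)(\G_{ii}-m).
\]
The first two terms have second moment \(O(1/n)\). The third equals \(\Lambda_n(z)+O(1/n)\), so its second moment is \(O(L^2)\) by Theorem~\ref{th:main}. In the last term split \(X_{1i}^2\) according to whether \(X_{1i}^2\le n\), and centre both parts. Let \(\Theta:=\E|\G_{22}-m|\). The first part has second moment at most \(CL\Theta\), and the second has first absolute moment at most \(2L\Theta\). Since \(\psi(s+s')\le4(|s|^2+|s'|)\), we get
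\[
\E\psi(e)\le C(1/n+L^2+L\Theta).
\]
As \(\Theta\) is bounded, \(e\to0\) in probability. By the law of large numbers \(S\to0\) in probability, so \(\E|\RR_{11}-m|\to0\). By exchangeability and the bound \(\sum_{i\ge2}|\RR_{ii}-\G_{ii}|\le1/v\) from~\eqref{fi}, it follows that \(\Theta\to0\). This proves the claim.

\emph{Step 3.} Since \(\E S=0\),
\[
\E\Lambda_n(z)=\frac1\omega-\E\frac1{q^\circ}+\E\frac e{qq^\circ}=-m^4\E\frac{S^2}{q^\circ}+\E\frac e{qq^\circ}.
\]
We have \(\E e=\E\Lambda_n(z)+O(1/n)\) and \(|(qq^\circ)^{-1}-m^2|\le C\min(1,|S|+|e|)\). For \(\ve\in(0,1)\), distinguishing whether \(|e|\le\ve|S|\), we also have
\[
|e|\min(1,|S|+|e|)\le\ve\psi(S)+2\ve^{-1}\psi(e).
\]
Therefore
\[
(1-m^2)\E\Lambda_n(z)=-m^4\E\frac{S^2}{q^\circ}+O\big(1/n+\ve\E\psi(S)+\ve^{-1}\E\psi(e)\big).
\]
Both \(\imag q^\circ\) and \(|q^\circ|\) are comparable to \(1+|S|\). Hence \(-\imag\E(S^2/q^\circ)\ge c\E\psi(S)\). Choosing \(\ve\) small and using Steps 1 and 2, we conclude that \(|\E\Lambda_n(z)|\ge cL\) for large \(n\).
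\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Replacement of large entries}

\begin{lemma}\label{lem:replace}
Assume \(\CondW\) and \(B_n\le n\). On an enlarged probability space there is a matrix \(\widetilde\X\), real if \(\X\) is real, which satisfies \(\CondM\) with \(\beta=17B_n\) and has the following property. For all \(p\ge1\), \(x\in\R\) and \(z\in\C^+\),
\[
n\|F_n(x)-\widetilde F_n(x)\|_p+nv\|m_n(z)-\widetilde m_n(z)\|_p\le C\ell_p(B_n),
\]
where tildes refer to \(\widetilde\X\).
\end{lemma}

\begin{proof}
We keep the diagonal and treat the entries \(X=X_{jk}\), \(j<k\), independently. We have \(\E|X|^2\one[|X|^2>n]\le B_n/n\), and so \(\Pb(|X|^2>n)\le B_n/n^2\). Using an auxiliary uniform variable, choose an event \(E\supset\{|X|^2>n\}\) with \(\Pb(E)=B_n/n^2\). Then \(\E(|X|^2\mid E)\le2n\).

Let \(\mu\) and \(\varsigma^2\) be the conditional mean and variance of \(X\) given \(E\). Put \(\widetilde X:=X\) outside \(E\), and \(\widetilde X:=\mu\pm\varsigma\) on \(E\), with an independent random sign. Then \(\widetilde X\) has mean zero and unit variance. On \(E\) we have \(|\widetilde X|^2\le4n\), so \(\E|\widetilde X|^4\le B_n+16B_n\).

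The rank of \(\X-\widetilde\X\) is at most twice the number of events \(E\) that occur. This number is a sum of independent indicators with mean at most \(B_n\). By Lemma~\ref{lem:mart}, its \(L^p\) norm is at most \(C\ell_p(B_n)\). Finally, the rank inequality~\cite[Theorem A.43]{BS} states that \(n\sup_x|F_n-\widetilde F_n|\le\Rank(\X-\widetilde\X)\). Integration by parts gives \(v|m_n-\widetilde m_n|\le\pi\sup_x|F_n-\widetilde F_n|\).
\end{proof}

\subsection{Moment inequalities}

\begin{lemma}\label{lem:mart}
Let \((L_k)\) be a complex martingale with \(L_0=0\). Suppose that, almost surely, its increments are bounded by \(b\) and their conditional variances sum to at most \(b^2\beta\), where \(\beta\ge1\). Then \(\|\max_k|L_k|\|_p\le Cb\,\ell_p(\beta)\) for all \(p\ge1\).
\end{lemma}

\begin{proof}
We may assume that \(b=1\) and that \(L_k\) is real. Freedman's inequality~\cite[Theorem 1.6]{Fre} states that for \(t>0\)
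\[
\Pb\Big(\max_kL_k\ge t\Big)\le\Big(\frac\beta{t+\beta}\Big)^{t+\beta}e^t\le\Big(\frac{e\beta}t\Big)^t .
\]
Since \(\log(1+x)\le x/\sqrt{1+x}\) for \(x\ge0\), we have \(\ell_p(\beta)/\beta\ge(1+p/\beta)^{1/2}\). Hence for \(t=K\ell_p(\beta)\) with \(K\ge e\), the right side is at most \(e^{-Kp/2}\). Apply this to \(\pm L_k\) and integrate over \(K\).
\end{proof}

\begin{lemma}\label{lem:forms}
Let \(X_1,\dots,X_k\) be independent, with \(\E X_i=0\), \(\E|X_i|^2=1\) and \(\E|X_i|^4\le\beta\). For a deterministic matrix \(\A\) put
\[
Q_d:=\sum_i(|X_i|^2-1)\A_{ii},\qquad Q_o:=\sum_{i\ne j}\overline{X_i}\A_{ij}X_j .
\]
Then
\[
\E|Q_d|^2\le\beta\sum_i|\A_{ii}|^2,\qquad \E|Q_o|^2\le2\|\A\|_{HS}^2,\qquad \E|Q_o|^4\le C\beta^2\|\A\|_{HS}^4 .
\]
Moreover, \(\E|\sum_ic_iX_i|^4\le3\beta(\sum_i|c_i|^2)^2\) for all \(c_i\in\C\).
\end{lemma}

\begin{proof}
All bounds except the one for \(\E|Q_o|^4\) follow by expanding. For that one, note that \(Q_o\) is four times the average of \(Q_I:=\sum_{i\in I,\,j\notin I}\overline{X_i}\A_{ij}X_j\) over all subsets \(I\). Apply the bound for linear forms first in the variables \(X_i\), \(i\in I\). Then use Minkowski's inequality and apply it in the remaining variables. This gives \(\E|Q_I|^4\le9\beta^2\|\A\|_{HS}^4\).
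\end{proof}

\subsection{Inequalities for Stieltjes transforms}

\begin{lemma}\label{lem:nev}
Let \(m\) be the Stieltjes transform of a finite positive measure \(\nu\) on \(\R\). Let \(f(z):=z+c+m(z)\) with \(c\in\R\). For \(z=u+iv\in\C^+\) we have \(|f'(z)|\le\imag f(z)/v\) and
\begin{equation}\label{fourth}
\imag f(z)-v\re f'(z)=2v^3\int\frac{\nu(d\lambda)}{|\lambda-z|^4}.
\end{equation}
If \(v'>v\), then
\begin{equation}\label{monotone}
|m(u+iv)-m(u+iv')|\le\frac{v'}v\imag m(u+iv').
\end{equation}
\end{lemma}

\begin{proof}
The first two statements follow from
\[
\frac{\imag f(z)}v=1+\int\frac{\nu(d\lambda)}{|\lambda-z|^2},\qquad f'(z)=1+\int\frac{\nu(d\lambda)}{(\lambda-z)^2}.
\]
The function \(t\imag m(u+it)\) is nondecreasing in \(t\). So for \(t\le v'\) we have \(|m'(u+it)|\le t^{-2}v'\imag m(u+iv')\). Integrating over \([v,v']\) gives~\eqref{monotone}.
\end{proof}

\end{document}
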